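# Short Proofs for Pareto-Rational Verification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pareto-rational verification (PRV) asks whether a system meets its specification on every execution that is Pareto-optimal for its environment. The universal version (UPRV) asks this for all strategies allowed by a nondeterministic model of the system. We give short proofs of the complexity classification obtained by Bruyère, Raskin and Tamines. PRV is co-NP-complete for parity objectives, $\Pi_2\mathsf P$-complete for Boolean Büchi objectives and PSPACE-complete for LTL. UPRV is PSPACE-complete for Boolean Büchi objectives and 2EXPTIME-complete for LTL. The main simplification is a reformulation under which the hardness proofs for PRV never have to identify a Pareto-optimal play. We also replace three lower bounds for UPRV by a single reduction. It shows that UPRV is PSPACE-complete already for parity objectives, where NP-hardness and co-NP-hardness were known. The fixed-parameter results follow from the same arguments.

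## 1 Introduction

Model checking examines all executions of a system, including those that the environment has no reason to produce. Rational verification sets these aside. One describes what the environment wants, and requires correctness only when it acts accordingly.

Bruyère, Raskin and Tamines [5] take Pareto-optimality as the criterion. The system commits to a strategy, and the environment has several objectives. An execution counts if no other execution allowed by that strategy satisfies a strictly larger set of these objectives. The *PRV problem* asks whether all executions that count meet the specification. The *UPRV problem* asks the same for every strategy in a given family.

**Example 1.** Suppose that a server's strategy allows three executions, in which only the first client, only the second client, or neither client is served. The environment has one objective per client, namely that this client be served. A fault on the third execution is harmless, since the environment prefers each of the other two. A fault on either of the first two is an error.

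**Technical Contributions.** We prove all entries of Table 1. This is the classification of [5], with one entry strengthened.

| Objectives | PRV problem | UPRV problem |
|---|---|---|
| Parity | co-NP-complete (Theorem 6) | PSPACE-complete\* (Theorem 8) |
| Boolean Büchi | $\Pi_2\mathsf P$-complete (Theorem 7) | PSPACE-complete (Theorem 8) |
| LTL | PSPACE-complete (Theorem 12) | 2EXPTIME-complete (Theorem 12) |

*Table 1. For the starred entry, [5] proves membership in PSPACE, NP-hardness and co-NP-hardness.*

First, we simplify the lower bounds for PRV, which are the longest proofs in [5]. For a formula with $m$ variables and $r$ clauses, the co-NP-hardness proof there uses $r+1$ copies of a ring of literals and $1+2m+3r$ objectives. Two stability lemmas eliminate the plays that keep changing their valuation, and the remaining payoffs are then compared. The $\Pi_2\mathsf P$-hardness proof has a stability mechanism of its own.

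None of this is needed. When the specification is itself an objective of the environment, correctness just means that every lost play is matched by a won play that is at least as good (Lemma 3). One ring, one sink per clause and $2m+1$ co-Büchi objectives then give co-NP-hardness. A complete graph gives $\Pi_2\mathsf P$-hardness.

Second, one reduction from quantified Boolean formulas gives all the lower bounds for UPRV with parity or Boolean Büchi objectives. It assumes no hardness result about games, and it closes the gap in the parity case. We know of no earlier proof of that case.

Third, two short characterizations give all the upper bounds, including fixed-parameter tractability. The proofs of Theorems 6 and 7 use no outside result except the hardness of the logical problems we reduce from. We do not revisit the fixed-payoff variant or the implementations in [5].

**Related Work.** The closest work is [5], and several ingredients come from it:

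- the product with the Moore machine, and the ideas behind both characterizations;
- the ring of literals, and the use of a lost sink;
- the PSPACE-hardness argument for LTL.

Its reductions for PRV also give the system's objective to the environment. We isolate the consequence of this choice and use it to discard most of each construction.

Encoding literals by co-Büchi objectives is familiar from Ummels [14]. The clause-literal arena of Section 4 goes back to Emerson and Jutla [7]. Letting the outermost recurring variable decide the winner is the idea of Hunter and Dawar [9], and Lemma 10 is a variant of their argument. PSPACE-hardness of games combining Streett and Rabin conditions is due to Alur, La Torre and Madhusudan [1]. Our step is to express such a game as a comparison of parity payoffs. The procedure in Proposition 4 is the classical one of Emerson and Lei [8].

Later work treats reachability objectives [4], and rationality defined by Nash or subgame-perfect equilibria [2].

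**Structure of the Paper.** Section 2 defines the problems and proves two basic tools. Sections 3 and 4 treat PRV and UPRV for parity and Boolean Büchi objectives. Section 5 derives the fixed-parameter bounds, and Section 6 treats LTL.

## 2 Definitions and the Pareto-Rational Verification Problem

### 2.1 Definitions

**Arenas and Strategies.** An *arena* $G$ is a finite directed graph without dead ends, with an initial vertex $v_0$. Its vertex set $V$ is partitioned into $V_0$ and $V_1$, owned by Player 0 (the system) and Player 1 (the environment). The arena is *single-player* if $V_0=\emptyset$.

A *play* is an infinite path from $v_0$, and a *history* is a nonempty finite prefix of a play. A *strategy* of a player chooses a successor after each history ending in one of his vertices. We write $\mathsf{Plays}_\sigma$ for the set of plays consistent with a strategy $\sigma$.

**Objectives.** An *objective* is a set of plays. For $T\subseteq V$, let $\mathsf{Inf}(T)$ be the set of plays that visit $T$ infinitely often. Its complement $\mathsf{Fin}(T)$ is a *co-Büchi* objective.

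- A *parity* objective is given by priorities $c:V\to\mathbb N$. It requires the least priority seen infinitely often to be even.
- A *Boolean Büchi* objective is given by a Boolean formula whose variables stand for objectives $\mathsf{Inf}(T)$.
- An *LTL* objective is given by an LTL formula over labels of the vertices.

Each class is closed under the complement $\Omega\mapsto\overline\Omega$. Objectives of the first two classes do not depend on finite prefixes.

The objective $\mathsf{Inf}(A)\cap\mathsf{Fin}(B)$ is a parity objective: give priority 1 to $B$, priority 2 to $A\setminus B$, and priority 3 to the rest. This covers $\mathsf{Inf}(A)$ and $\mathsf{Fin}(B)$ as special cases. Conversely, a parity objective is the union of the sets $\mathsf{Inf}(\{c=e\})\cap\mathsf{Fin}(\{c<e\})$ over its even priorities $e$. It is therefore a Boolean Büchi objective of polynomial size.

**Zero-Sum Games.** The *winning region* for an objective is the set of vertices from which Player 0 can enforce it. Sections 4 and 5 use the following facts, as does [5]. For a Boolean Büchi objective with $k$ variables, the winning region can be computed in polynomial space [9]. It can also be computed in time $2^{\mathrm{poly}(k)}$ times a polynomial in the input size [3].

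### 2.2 Pareto-Rational Verification Problem

A *Stackelberg-Pareto game* (SP game) consists of an arena, an objective $\Omega_0$ for Player 0, and objectives $\Omega_1,\dots,\Omega_t$ for Player 1, where $t\ge1$. A play is *won* if it lies in $\Omega_0$, and *lost* otherwise. Its *payoff* is
$$\mathsf{pay}(\rho)=\{i\in\{1,\dots,t\}:\rho\in\Omega_i\}.$$
Let $\sigma$ be a strategy of Player 0. A play of $\mathsf{Plays}_\sigma$ is *Pareto-optimal* if no play of $\mathsf{Plays}_\sigma$ has a strictly larger payoff under inclusion. We call $\sigma$ *correct* if all these Pareto-optimal plays are won.

A *Moore machine* $\mathcal M$ is a finite automaton that reads the history and updates its state deterministically. Given its state and the current vertex $v\in V_0$, it allows a nonempty set of successors of $v$. It is *deterministic* if all these sets are singletons.

**Problem.** Given an SP game and a Moore machine $\mathcal M$, the *UPRV problem* asks whether every strategy that makes only moves allowed by $\mathcal M$ is correct. The *PRV problem* is the case where $\mathcal M$ is deterministic.

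**Remark 2.** The machine can be eliminated in polynomial time. Record its state in the vertices, and delete the moves of Player 0 that it forbids. The strategies of Player 0 in this product produce exactly the sets of plays produced by the allowed strategies. If $\mathcal M$ is deterministic, Player 0 has no choice left, so his vertices can be given to Player 1. Conversely, any SP game becomes an instance with the one-state machine that allows every move.

From now on, an instance is therefore just an SP game. It is *positive* if all strategies of Player 0 are correct. PRV is the case of single-player arenas, where Player 0 has one strategy and all plays are consistent with it.

**Sharing an Objective.** The next observation drives most of our lower bounds.

**Lemma 3.** *Suppose that $\Omega_0$ is also one of the objectives of Player 1. Then $\sigma$ is correct if and only if, for every lost $\rho\in\mathsf{Plays}_\sigma$, there is a won $\rho'\in\mathsf{Plays}_\sigma$ with $\mathsf{pay}(\rho)\subseteq\mathsf{pay}(\rho')$.*

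*Proof.* Suppose that $\sigma$ is correct. There are finitely many payoffs, so $\mathsf{pay}(\rho)$ is contained in the payoff of some Pareto-optimal $\rho'$, and $\rho'$ is won. Conversely, the inclusion in the statement is strict, because $\rho'$ satisfies $\Omega_0$ and $\rho$ does not. Hence no lost play is Pareto-optimal. ∎

**Conjunction Tests.** A *conjunction test* takes a directed graph with an initial vertex and a list of objectives. It asks whether some infinite path from that vertex satisfies them all.

**Proposition 4.** *Conjunction tests take polynomial time for parity objectives. For Boolean Büchi objectives with $k$ variables in total, they are in NP, and they can be solved in time $2^k$ times a polynomial.*

*Proof.* Call a set of reachable vertices a *loop* if it induces a strongly connected graph with at least one edge. Loops are exactly the sets of vertices that an infinite path can visit infinitely often. So we seek a loop on which every priority function has an even minimum.

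Keep only the reachable vertices, and repeatedly take a strongly connected component $K$ of what remains.

- If $K$ has no edge, delete it.
- Otherwise, if some priority function has an odd minimum on $K$, delete the vertices of $K$ attaining it.
- Otherwise, $K$ is a solution, and we stop.

A solution lies within one component, and cannot contain a vertex attaining an odd minimum of that component. So no vertex of a solution is ever deleted. After at most $|V|$ rounds, we have found a solution or emptied the graph.

For Boolean Büchi objectives, guess or enumerate the values of the $k$ variables that make all formulas true. Realizing these values is a conjunction of objectives $\mathsf{Inf}(T)$ and $\mathsf{Fin}(T)$, which are parity objectives. ∎

## 3 Complexity Class of the PRV Problem

All arenas in this section are single-player. The upper bounds come from the following lemma, which holds for arbitrary objectives.

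**Lemma 5.** *An instance of PRV is negative if and only if some $p\subseteq\{1,\dots,t\}$ satisfies both conditions below.*

1. *Some lost play satisfies $\Omega_i$ for all $i\in p$.*
2. *For each $j\in\{1,\dots,t\}\setminus p$, no play satisfies $\Omega_i$ for all $i\in p\cup\{j\}$.*

*For a given $p$, these conditions amount to at most $t+1$ conjunction tests.*

*Proof.* Condition 2 says that no payoff strictly contains $p$. The lost play of condition 1 then has payoff $p$ and is Pareto-optimal. Conversely, take for $p$ the payoff of a lost Pareto-optimal play. ∎

### 3.1 Parity Objectives

**Theorem 6.** *The PRV problem is co-NP-complete for parity objectives. Hardness already holds for co-Büchi objectives.*

**Membership.** To recognize a negative instance, guess $p$ and run the tests of Lemma 5. They take polynomial time by Proposition 4.

**The Reduction.** Let $\psi$ be a CNF formula over $x_1,\dots,x_m$. We view its clauses as subsets of the set $L$ of all $2m$ literals. Deciding whether $\psi$ is unsatisfiable is co-NP-complete [6].

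The vertices are $v_0$, the literals and the clauses. The literals form a ring: both literals of $x_i$ have edges to both literals of $x_{i+1}$, with indices modulo $m$. Each clause is a sink with a self-loop. From $v_0$ there are edges to $x_1$, to $\neg x_1$ and to every clause. Put
$$\Omega_0=\mathsf{Fin}(L),\qquad \Omega_\ell=\mathsf{Fin}\big(\{\neg\ell\}\cup\{\text{clauses containing }\ell\}\big)\quad(\ell\in L).$$
The objectives of Player 1 are $\Omega_0$ and all the $\Omega_\ell$.

**Correctness.** The won plays are the plays $v_0C^\omega$ for clauses $C$. Such a play satisfies $\Omega_\ell$ exactly when $\ell\notin C$.

A lost play $\rho$ goes around the ring forever. Let
$$A(\rho)=\{\ell:\rho\in\Omega_\ell\}=\{\ell:\rho\text{ visits }\neg\ell\text{ finitely often}\}.$$
Thus $\mathsf{pay}(\rho)\subseteq\mathsf{pay}(v_0C^\omega)$ exactly when $A(\rho)\cap C=\emptyset$. By Lemma 3, the instance is negative if and only if $A(\rho)$ meets every clause for some lost play $\rho$.

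If $\psi$ has a satisfying valuation, let $\rho$ go around the ring through its true literals. Then $A(\rho)$ is the set of these literals, and it meets every clause.

Conversely, $A(\rho)$ never contains both $x_i$ and $\neg x_i$, because $\rho$ visits one of them on every turn. So if $A(\rho)$ meets every clause, it extends to a satisfying valuation.

Hence the instance is positive if and only if $\psi$ is unsatisfiable. ∎

### 3.2 Boolean Büchi Objectives

**Theorem 7.** *The PRV problem is $\Pi_2\mathsf P$-complete for Boolean Büchi objectives.*

**Membership.** Guess $p$ and submit the tests of Lemma 5 to an NP oracle (Proposition 4). This puts the complement in $\mathsf{NP}^{\mathsf{NP}}=\Sigma_2\mathsf P$.

**The Reduction.** Deciding whether a formula $\forall Y\,\exists X\,\psi(X,Y)$ is true is $\Pi_2\mathsf P$-complete [13]. Take the complete directed graph, with self-loops, on $\{v_0\}\cup X\cup Y$. A play defines the valuation in which a variable is true exactly when it is visited infinitely often. Every valuation arises, by cycling through $v_0$ and its true variables.

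Let $\Omega_0$ be $\psi$, with each variable $z$ read as $\mathsf{Inf}(\{z\})$. The objectives of Player 1 are $\Omega_0$ and, for each $y\in Y$, both $\mathsf{Inf}(\{y\})$ and $\mathsf{Fin}(\{y\})$.

**Correctness.** The payoff of a lost play is contained in that of a won play exactly when their valuations agree on $Y$. By Lemma 3, the instance is positive if and only if every valuation falsifying $\psi$ agrees on $Y$ with one satisfying $\psi$. This says that $\forall Y\,\exists X\,\psi$ is true. ∎

## 4 Complexity Class of the UPRV Problem

**Theorem 8.** *The UPRV problem is PSPACE-complete for parity objectives and for Boolean Büchi objectives. In particular, it is NP-hard and co-NP-hard in both cases.*

Parity objectives translate into Boolean Büchi objectives in polynomial time. It therefore suffices to prove membership for Boolean Büchi objectives and hardness for parity objectives.

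For $p\subseteq\{1,\dots,t\}$, the plays whose payoff strictly contains $p$ form the objective
$$B_p=\bigcap_{i\in p}\Omega_i\ \cap\ \bigcup_{j\in\{1,\dots,t\}\setminus p}\Omega_j .$$
Call a history $h$ *$p$-safe* if Player 0 has a strategy $\tau_h$ such that no play that extends $h$, and follows $\tau_h$ from then on, lies in $B_p$. The next lemma holds for arbitrary objectives.

**Lemma 9.** *An instance of UPRV is negative if and only if, for some $p$, there is a lost play with payoff $p$ all of whose prefixes are $p$-safe.*

*Proof.* Let $\rho$ be lost and Pareto-optimal for $\sigma$, with payoff $p$. Then $\sigma$ witnesses that every prefix of $\rho$ is $p$-safe.

Conversely, given such a play $\rho$, let Player 0 follow it. If Player 1 leaves $\rho$ just after the prefix $h$, let Player 0 switch to $\tau_h$. The play $\rho$ is consistent with this strategy, and no consistent play lies in $B_p$. So $\rho$ is lost and Pareto-optimal. ∎

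**Membership.** The objective $B_p$ is a Boolean Büchi objective of polynomial size, and it does not depend on finite prefixes. A history is therefore $p$-safe exactly when it ends in the winning region $W_p$ for $\overline{B_p}$.

For each $p$ in turn, compute $W_p$. If $v_0\in W_p$, test whether the subgraph induced by $W_p$ contains a lost play with payoff $p$. This is a conjunction test, so the whole procedure uses polynomial space.

**The Arena.** Let $\Phi=Q_1x_1\cdots Q_mx_m\,\psi$ be a quantified Boolean formula, where $\psi$ is a nonempty conjunction of nonempty clauses. Deciding whether $\Phi$ is true is PSPACE-complete [13].

The vertices are $v_0$, a sink $s$ with a self-loop, the clauses and the literals. Player 0 owns the clauses, and moves from a clause to any of its literals. Player 1 owns the other vertices. From $v_0$ or from a literal he moves to any clause, and from $v_0$ he may also move to $s$.

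Consider a play that avoids $s$. Its *leading variable* is the $x_i$ of least index that has a literal visited infinitely often. This variable is *steady* if only one of its literals is visited infinitely often, and it *oscillates* otherwise. The play is *good* if its leading variable is existential and steady, or is universal and oscillates.

**Lemma 10.** *If $\Phi$ is true, Player 0 can ensure that every play avoiding $s$ is good. If $\Phi$ is false, Player 1 can ensure that the play avoids $s$ and is not good.*

*Proof.* Suppose that $\Phi$ is true. Fix Skolem functions, which compute each existential variable from the earlier variables so that $\psi$ always holds. Player 0 maintains a valuation $\nu$ obeying these functions. At a clause, he moves to a literal that is true under $\nu$. If the variable of this literal is universal, he then flips it in $\nu$ and recomputes the later existential variables in order. Otherwise he leaves $\nu$ unchanged.

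Let $x_i$ be the leading variable. Eventually no literal of an earlier variable is visited, and visits to later variables never change $\nu(x_i)$. From then on, $\nu(x_i)$ is constant if $x_i$ is existential. If $x_i$ is universal, it flips exactly at the visits to its literals. Each literal is true when visited, so $x_i$ is steady in the first case and oscillates in the second.

If $\Phi$ is false, Player 1 plays dually. He maintains a valuation obeying functions for the universal variables that always falsify $\psi$, and he always moves to a false clause. The literal that Player 0 picks is then false. If its variable is existential, Player 1 flips it and recomputes the later universal variables. By the same argument, the leading variable is steady if it is universal and oscillates if it is existential. ∎

**Objectives.** Let $L_{<i}$ be the set of literals of $x_1,\dots,x_{i-1}$. For each $i$ and each literal $\ell$ of $x_i$, define the parity objectives
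$$F_i=\mathsf{Inf}(\{x_i,\neg x_i\})\cap\mathsf{Fin}(L_{<i}),\qquad S_\ell=\mathsf{Inf}(\{\ell\})\cap\mathsf{Fin}(\{\neg\ell\}\cup L_{<i}).$$
The first says that $x_i$ is leading. The second says that $x_i$ is leading and steady on $\ell$. Put $\Omega_0=\mathsf{Fin}(\{s\})$, and give Player 1 the following objectives:

- for each existential $x_i$, the objectives $F_i$, $\overline{S_{x_i}}$ and $\overline{S_{\neg x_i}}$;
- for each universal $x_i$, the objectives $S_{x_i}$ and $S_{\neg x_i}$.

**Correctness.** We write payoffs as sets of objectives. The only lost play is $v_0s^\omega$, and it is consistent with every strategy of Player 0. Its payoff $p$ consists of the objectives $\overline{S_\ell}$ for the existential literals $\ell$. Any other play has the following payoff, according to its leading variable $x_i$.

| | steady on $\ell$ | oscillates |
|---|---|---|
| $x_i$ existential | does not contain $\overline{S_\ell}\in p$ | $p\cup\{F_i\}$ |
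| $x_i$ universal | $p\cup\{S_\ell\}$ | $p$ |

So a play avoiding $s$ has a payoff strictly containing $p$ exactly when it is not good. A strategy $\sigma$ is therefore incorrect exactly when all plays of $\mathsf{Plays}_\sigma$ that avoid $s$ are good. By Lemma 10, such a strategy exists if and only if $\Phi$ is true. Since PSPACE is closed under complement, Theorem 8 follows. ∎

## 5 Fixed-Parameter Complexity

Let $n$ be the input size. Let $d$ be the largest priority in the parity case, and $f$ the largest formula size in the Boolean Büchi case.

**Theorem 11.** *Both problems are fixed-parameter tractable, with the following running times.*

| | PRV | UPRV |
|---|---|---|
| Parity | $2^t\,n^{O(1)}$ | $2^{\mathrm{poly}(t,d)}\,n^{O(1)}$ |
| Boolean Büchi | $2^{O(tf)}\,n^{O(1)}$ | $2^{\mathrm{poly}(t,f)}\,n^{O(1)}$ |

*Proof.* For PRV, try all $2^t$ sets $p$ in Lemma 5 and apply Proposition 4. In the Boolean Büchi case, each test involves at most $(t+1)f$ variables.

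For UPRV, run the membership algorithm of Section 4. It performs at most $2^t$ conjunction tests and computes $2^t$ winning regions. Each $B_p$ has at most $t(d+2)$ variables in the parity case, and at most $tf$ in the Boolean Büchi case. The time bound recalled in Section 2.1 then applies. ∎

## 6 LTL Pareto-Rational Verification

We use the following classical facts, where $n$ is the size of an LTL formula.

- **(a)** Deciding whether some path of a graph satisfies the formula is PSPACE-complete, and so is deciding whether all paths do [12]. Both can be done in time $2^{O(n)}$ times a polynomial in the size of the graph [15].
- **(b)** Deciding whether Player 0 can enforce the formula in an arena is 2EXPTIME-complete [11, 1].
- **(c)** An equivalent deterministic parity automaton, with $2^{2^{O(n)}}$ states and $2^{O(n)}$ priorities, can be built in doubly exponential time [15, 10].
- **(d)** A parity game with $N$ vertices and $d$ priorities can be solved in time $N^{O(d)}$ [16].

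**Theorem 12.** *For LTL objectives, the PRV problem is PSPACE-complete and the UPRV problem is 2EXPTIME-complete.*

*Proof.* For PRV, enumerate the sets $p$ of Lemma 5. By (a), each test takes polynomial space. For hardness, give Player 1 the single objective *true*. All plays are then Pareto-optimal, so the instance is positive exactly when all plays satisfy $\Omega_0$. This is PSPACE-hard by (a).

For UPRV, consider each $p$ in turn. The objective $B_p$ is defined by an LTL formula of linear size. Take the product of the arena with the automaton that (c) gives for $\overline{B_p}$. By (d), the winning region $W_p$ of this parity game can be computed in doubly exponential time. A history is $p$-safe exactly when its unique lift to the product ends in $W_p$.

By Lemma 9, it remains to look for a play of the product that stays in $W_p$ and satisfies the LTL formula "lost with payoff $p$". By (a), this also takes doubly exponential time.

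For hardness, take an arena and an LTL formula $\varphi$, and put $t=1$ and $\Omega_0=\Omega_1=\neg\varphi$. By Lemma 3, a strategy is incorrect exactly when it allows no won play, that is, when it enforces $\varphi$. We conclude by (b), since 2EXPTIME is closed under complement. ∎

## 7 Conclusion

Once the environment shares the objective of the system, Pareto-rational correctness becomes a plain comparison between lost and won plays. This reduces each of the two main hardness proofs for PRV to a few lines. For UPRV, a single lost sink turns strict improvement of a payoff into a game that evaluates quantified Boolean formulas. All six entries of the classification are thus completeness results.
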